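\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\QQ{\mathbb{Q}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\R{\mathcal{R}}
\newcommand\uu{\mathbf{u}}
\newcommand\nn{\mathbf{n}}
\newcommand\ww{\mathbf{w}}
\newcommand\dd{\mathbf{d}}
\renewcommand\d{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Manin's conjecture for a quartic del Pezzo surface]
{A short proof of Manin's conjecture for a quartic del Pezzo surface
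with a conic fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of de la Bret\`eche and Browning on rational points of bounded
height on a non-singular quartic del Pezzo surface is reproved, with Peyre's
constant and the original error term, by elementary lattice point counting in
the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a non-singular del Pezzo surface over $\QQ$, of degree at least
$3$, with $X(\QQ)\neq\emptyset$. Let $U\subseteq X$ be the complement of its
lines, let $H$ be an anticanonical height, and put
$$
N_{U,H}(B):=\#\{x\in U(\QQ): H(x)\leq B\}.
$$
Manin's conjecture \cite{fmt}, in the form given to it by Peyre \cite{p},
asserts that
\begin{equation}\label{manin}
N_{U,H}(B)\sim c_{X,H}B(\log B)^{\rank(\Pic X)-1}
\end{equation}
for a specific constant $c_{X,H}>0$, whose definition is recalled in
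\S\ref{s:peyre}.

In degree at least $6$ this follows from the theorem of Batyrev and Tschinkel
\cite{bt} on toric varieties. In degree $5$ the split surface was treated by
de la Bret\`eche \cite{dp5}, and the general surface with a conic fibration by
Heath-Brown and Loughran \cite{hbl}. For quartic surfaces with a conic
fibration, Browning and Sofos \cite{bs} have determined the order of magnitude
of $N_{U,H}(B)$, following earlier work of Salberger (reported in
\cite[\S1]{bb}) and Leung \cite{leung}. According to the recent account in
\cite[\S1]{tan}, however, \eqref{manin} is known for just one surface of degree
at most $4$. This is the surface $X\subset\PP^4_\QQ$ given by
\begin{equation}\label{eq:X}
x_0x_1=x_2x_3,\qquad x_0^2+x_1^2+x_2^2-x_3^2=2x_4^2,
\end{equation}
with the height
$H(x):=\max\{|x_0|,|x_1|,|x_2|,|x_3|,\sqrt{2/3}\,|x_4|\}$ for coprime integer
coordinates. From now on $X$ and $H$ have this meaning. The aim of this paper is
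to give a new proof of the following result of de la Bret\`eche and Browning
\cite{bb}.

\begin{thm*}
Let $c_{X,H}>0$ be Peyre's constant. Then, as $B\to\infty$,
$$
N_{U,H}(B)=c_{X,H}B(\log B)^4+O\Big(\frac{B(\log B)^4}{\log\log B}\Big).
$$
\end{thm*}

The proof in \cite{bb} counts points conic by conic. Its error terms are handled
with Poisson summation, uniform bounds for points on conics, and a version of
Nair's theorem. Its main term is a divisor sum over the values of $a^4-b^4$,
which is evaluated in a separate paper \cite{div}. None of these tools is needed
here. Apart from the classical geometry of del Pezzo surfaces and the
functoriality of heights, we use only the existence of reduced bases, Minkowski's
theorem, Mertens' theorem modulo $4$, and the maximal order of the divisor
function.

The idea is to use two conic fibrations at once. Together they exhibit $X$ as
the blow-up of $\PP^1\times\PP^1$ in four points. A rational point is then a
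pair $\uu=(\uu_1,\uu_2)$ of primitive vectors in $\ZZ^2$, and its height is
$G(\uu)/D(\uu)$, where $G(\uu)\ll|\uu_1|^2|\uu_2|^2$ and $D(\uu)$ is a greatest
common divisor. The condition $m\mid D(\uu)$ places $\uu$ in one of a few
products of two planar lattices, each of determinant $m$. Two involutions of $X$
allow us to assume that both $|\uu_1|^2$ and $|\uu_2|^2$ are $O(H(x))$, and this
forces
\begin{equation}\label{eq:idea}
D(\uu)\ll\min\{|\uu_1|,|\uu_2|\}^2 .
\end{equation}
Thus each vector ranges over a region whose area is at least of the order of the
determinant. We may therefore fix $m$ and count both vectors by comparison with
an area. What remains is a logarithmic average of a multiplicative function of
$m$, and its Euler factors are visibly those of Peyre.

Several ingredients are borrowed. The use of one complementary pair of
fibrations to make one fibre height $O(\sqrt B)$ goes back to Salberger, and the
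reduction by symmetries to \cite{dp5} and \cite{bb}. The closest precedent for
\eqref{eq:idea} is the work of Das, Lehmann, Tanimoto and Tosteson
\cite[\S1.2]{dltt} on rational curves on split quartic del Pezzo surfaces over
finite fields. They choose a contraction to $\PP^1\times\PP^1$ for which the
analogous inequalities between degrees hold, fix the intersections with the
exceptional curves, and then apply a homological sieve. Sorting points by their
reduction on the centre of a blow-up, and expressing local densities in these
terms, occurs for quintic surfaces in \cite{hbl}. The averaging over shortest
vectors in Lemma~\ref{lem:short} is Daniel's device \cite{daniel}. From
\cite{bb} we take the parametrisation, up to a change of variables, and three
ideas: losing powers of $B^{1/\log\log B}$, treating the tail of a M\"obius sum
by an upper bound at smaller height, and cutting the polytope for $\alpha(X)$ by
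symmetry. No result of the papers just mentioned is assumed.

\begin{notat}
The index $i$ always lies in $\{1,2\}$, and $|\cdot|$ is the supremum norm.
A vector in $\ZZ^2$ is \emph{primitive} if its coordinates are coprime. We write
$\chi$ for the non-principal character modulo $4$, $\tau$ for the divisor
function, $\psi(m):=m\prod_{p\mid m}(1+1/p)$ and $\log^+x:=\max\{0,\log x\}$. Put
$$
T:=B^{1/\log\log B},\qquad K:=T^c,
$$
where $c$ is a large absolute constant, and let $R$ be the power of $2$ with
$$
\sqrt B/(2K^3)<R\leq\sqrt B/K^3 .
$$
We write $Y\lesssim Y'$ if $Y\ll T^{O(1)}Y'$, with an exponent independent of
$c$. Thus $\log B\lesssim1$, and $\tau(n)\lesssim1$ for $n\leq B^3$. We take $c$
so large that $\tau(m)\leq K$ for $m\leq B$, and that each of our bounds
$Y\lesssim B/K$ implies $Y\ll B$. The error term in the theorem has the same
order as $B(\log B)^3\log K$.
\end{notat}

\section{Technical results}

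For $m\in\NN$ and $\xi\in\PP^1(\ZZ/m\ZZ)$ let
$$
\Lambda_\xi:=\{\nn\in\ZZ^2:\det(\nn,\xi)\equiv0\bmod m\}.
$$
This lattice consists of the vectors congruent to a multiple of $\xi$, and
$\ZZ^2/\Lambda_\xi$ is cyclic of order $m$. A primitive vector lies in
$\Lambda_\xi$ if and only if it reduces to $\xi$. Let $\lambda(\xi)$ be the norm
of a shortest non-zero vector of $\Lambda_\xi$, so that
$\lambda(\xi)\leq\sqrt m$ by Minkowski's theorem. We need two standard
estimates. The first is a variant of a lemma of Heath-Brown \cite[Lemma~2]{hb}.

\begin{lemma}\label{lem:hb}
Let $\C\subset\RR^2$ be bounded, convex and symmetric about the origin. Then
$\Lambda_\xi\cap\C$ contains $O(1+\vol(\C)/m)$ primitive vectors.
\end{lemma}

\begin{proof}
These vectors come in opposite pairs and lie on distinct rays. If there are more
than two, order them by angle. Consecutive vectors then span, with the origin,
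non-overlapping triangles in $\C$, each of area at least $m/2$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $A\geq2$ and let $\R\subseteq[-A,A]^2$ be a measurable set meeting every
line in $O(1)$ intervals or points. Then the number of primitive vectors in
$\Lambda_\xi\cap\R$ is
$$
\frac{\vol(\R)}{\zeta(2)\psi(m)}+O\Big(\frac{\tau(m)A\log A}{\lambda(\xi)}\Big).
$$
\end{lemma}

\begin{proof}
For any planar lattice $\Lambda$ whose shortest non-zero vector has norm
$\lambda$, we have
\begin{equation}\label{eq:lip}
\#(\Lambda\cap\R\setminus\{\mathbf 0\})
=\frac{\vol(\R)}{\det\Lambda}+O\Big(\frac A\lambda\Big).
\end{equation}
Indeed, if $A<\lambda$ then the left side is $0$ and
$\vol(\R)/\det\Lambda\ll A^2/\lambda^2$. If $A\geq\lambda$, take coordinates with
respect to a reduced basis, so that $\Lambda$ becomes $\ZZ^2$ and $\R$ lies in a
square of side $O(A/\lambda)$. Following Davenport \cite{dav}, replace the sum
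over the first coordinate by an integral, and then the sum over the second. Each
step costs $O(1)$ per line, and \eqref{eq:lip} follows.

Let $k\in\NN$ and $d=\gcd(m,k)$. The lattice $\Lambda_\xi\cap k\ZZ^2$ has
determinant $k^2m/d$. Its non-zero vectors have norm at least $k\lambda(\xi)/d$,
since $k\nn\in\Lambda_\xi$ implies $d\nn\in\Lambda_\xi$. By M\"obius inversion
the number we seek is therefore
$$
\sum_{k\leq A}\mu(k)\gcd(m,k)
\Big(\frac{\vol(\R)}{k^2m}+O\Big(\frac{A}{k\lambda(\xi)}\Big)\Big).
$$
Now $\sum_{k\leq A}\gcd(m,k)/k\ll\tau(m)\log A$ and
$\sum_{k>A}\gcd(m,k)/k^2\ll\tau(m)/A$, while
$\sum_{k\geq1}\mu(k)\gcd(m,k)/(k^2m)=1/(\zeta(2)\psi(m))$. Since
$\lambda(\xi)\leq m$, the lemma follows.
\end{proof}

\section{Parametrisation of the surface}

\subsection{Two conic fibrations}

Put
$$
y_0=x_0+x_1+x_2+x_3,\quad y_1=x_0+x_1-x_2-x_3,\quad
y_2=2(x_4-x_2),\quad y_3=x_4+x_2 .
$$
Then \eqref{eq:X} is equivalent to the system
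$$
x_0x_1=x_2x_3,\qquad y_0y_1=y_2y_3 .
$$
Neither $x_0,\dots,x_3$ nor $y_0,\dots,y_3$ have a common zero on $X$. Hence we
obtain morphisms $f_i:X\to\PP^1$ by setting
$$
f_1=[x_0,x_3]=[x_2,x_1],\qquad f_2=[y_0,y_3]=[y_2,y_1].
$$
Let $C_i\in\Pic X$ be the class of a fibre of $f_i$, and let $H_i(x)$ be the
usual height of $f_i(x)\in\PP^1(\QQ)$.

Let $\iota_1$ exchange $x_0$ and $x_1$, and let $\iota_2$ change the sign of
$x_4$. These commuting involutions of $X$ preserve $U$ and $H$, and they satisfy
\begin{equation}\label{eq:fix}
f_1\circ\iota_2=f_1,\qquad f_2\circ\iota_1=f_2 .
\end{equation}
On the other hand, $f_1\circ\iota_1=[x_1,x_3]$ and
$f_2\circ\iota_2=[-2y_0,y_2]$ come from the opposite rulings of the two
quadrics. The two rulings of a quadric surface add up to its hyperplane class.
By the functoriality of heights we conclude that
\begin{equation}\label{eq:hyp}
C_i+\iota_i^*C_i=-K_X,\qquad H_i(x)H_i(\iota_ix)\asymp H(x).
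\end{equation}

We now invert $f=(f_1,f_2):X\to\PP^1\times\PP^1$. Write $\uu=(\uu_1,\uu_2)$, with
$\uu_1=(a,b)$ and $\uu_2=(s,t)$, and define
\begin{align*}
Q_1&:=(a-b)s^2-4ast+2(a+b)t^2,\\
Q_2&:=(a-b)s^2-2(a+b)t^2,\\
Q_3&:=-a(a-b)s^2+2(a^2-b^2)st-2a(a+b)t^2 .
\end{align*}
These arise from the forms in \cite[\S5]{bb} on replacing $(s,t)$ by
$((a+b)t,s)$ and dividing by $a+b$. With $\ell_1=(a-b)s-2at$ and
$\ell_2=(a+b)t-as$, we have
\begin{equation}\label{eq:id}
\begin{aligned}
Q_1+Q_2&=2s\ell_1, &\qquad Q_3+aQ_2&=2(a+b)t\ell_1,\\
Q_1-Q_2&=4t\ell_2, & Q_3-aQ_2&=2(a-b)s\ell_2 .
\end{aligned}
\end{equation}
Let $Z\subset\PP^1_\ZZ\times\PP^1_\ZZ$ be defined by $Q_1=Q_2=0$.

\begin{lemma}\label{lem:Z}
Over a local ring in which $2$ is invertible, the points of $Z$ are
$$
P_1=([1,-1],[0,1]),\qquad P_2=([1,1],[1,0]),
$$
and the points $([1,b],[1+b,1])$ with $b^2=-1$.
\end{lemma}

\begin{proof}
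The equations are $s\ell_1=t\ell_2=0$, and the listed points satisfy them.
Conversely, if $s$ is not a unit then $t$ is, so that $\ell_2=0$ and $a+b$ is not
a unit. Then $a$ and $\ell_1$ are units, whence $s=0$ and $a+b=0$. If $t$ is not
a unit we reach $P_2$ in the same way. If both are units then $\ell_1=\ell_2=0$,
and $bt=a(s-t)$ shows that $a$ is a unit. Scaling to $a=t=1$ gives $s=1+b$ and
$1-b^2=2$.
\end{proof}

Thus $Z(\overline\QQ)=\{P_1,P_2,P_3,P_4\}$, where $P_3$ and $P_4$ are conjugate
points defined over $\QQ(\sqrt{-1})$.

\begin{lemma}\label{lem:blow}
The morphism $f$ is the blow-up of $P_1,\dots,P_4$. Its inverse is given by
$$
\mathbf G(\uu):=(aQ_1,\,bQ_2,\,aQ_2,\,bQ_1,\,Q_3).
$$
\end{lemma}

\begin{proof}
A point with $f_1=[a,b]$ has the shape $[ax,by,ay,bx,x_4]$. It lies on $X$ and
has $f_2=[s,t]$ precisely when $ty_0=sy_3$ and $sy_1=ty_2$, that is,
$$
t(a+b)(x+y)=s(x_4+ay),\qquad s(a-b)(x-y)=2t(x_4-ay).
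$$
For generic $\uu$ these linear equations are independent, and their solution is
$[x,y,x_4]=[Q_1,Q_2,Q_3]$ by \eqref{eq:id}. So $f$ is birational with inverse
$\mathbf G$. The second equation in \eqref{eq:X} shows that $Q_3$ vanishes
wherever $Q_1$ and $Q_2$ do. Hence the inverse is undefined exactly at
$P_1,\dots,P_4$. Since $K_X^2=4$ and $K_{\PP^1\times\PP^1}^2=8$, the morphism $f$
is geometrically a composite of four blow-ups, and there must be one at each
$P_j$.
\end{proof}

The $16$ lines of $X$ are therefore the exceptional curves $E_1,\dots,E_4$,
together with the strict transforms of the eight fibres through the $P_j$ and of
the four irreducible curves of bidegree $(1,1)$ through three of the $P_j$ (see
\cite[Chapter~IV]{manin}). The eight fibres make up the zero set of
$F_1(\uu_1)F_2(\uu_2)$, where
$$
F_1(a,b):=16(a^4-b^4),\qquad F_2(s,t):=4st(s^2-2st+2t^2).
$$
Up to sign, $F_1$ and $F_2$ are the resultants of $Q_1,Q_2$ with respect to
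$\uu_2$ and $\uu_1$.

Call $\uu$ a \emph{pair} if $\uu_1,\uu_2\in\ZZ^2$ are primitive and
$F_1(\uu_1)F_2(\uu_2)\neq0$. Call it \emph{special} if it lies on one of the four
curves of bidegree $(1,1)$. On such a curve $\uu_1$ determines $\pm\uu_2$, so
there are $O(R^2)$ special pairs with $|\uu_1|<R$. The remaining pairs correspond
four-to-one to the points $x\in U(\QQ)$, and $H_i(x)=|\uu_i|$.

By \eqref{eq:X}, a prime dividing $x_0,\dots,x_3$ also divides $x_4$, and
$2x_4^2\leq3\max_{j\leq3}x_j^2$. So $H(x)$ is the usual height of
$[x_0,\dots,x_3]$, and Lemma \ref{lem:blow} gives
\begin{equation}\label{eq:H}
H(x)=\frac{G(\uu)}{D(\uu)},\qquad
G(\uu):=|\uu_1|\max\{|Q_1|,|Q_2|\},\qquad D(\uu):=\gcd(Q_1,Q_2).
\end{equation}

The function $g(\uu):=G(\uu)/(|\uu_1||\uu_2|)^2$ is continuous on
$\PP^1(\RR)^2$ and vanishes only at $P_1$ and $P_2$. The curves $Q_1=0$ and
$Q_2=0$ have intersection number $4$ and meet in four distinct points, so they
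meet transversally. By compactness $g$ is comparable to the distance from
$\{P_1,P_2\}$, which means that
\begin{equation}\label{eq:g}
g(\uu)\asymp\min\Big\{\frac{|a+b|}{|\uu_1|}+\frac{|s|}{|\uu_2|},\
\frac{|a-b|}{|\uu_1|}+\frac{|t|}{|\uu_2|}\Big\}.
\end{equation}

\subsection{The base points modulo $m$}

Write $Z(m):=Z(\ZZ/m\ZZ)$ and $\rho(m):=\#Z(m)$. A pair $\uu$ satisfies
$m\mid D(\uu)$ if and only if it lies in $\Lambda_{z_1}\times\Lambda_{z_2}$ for
some $z=(z_1,z_2)\in Z(m)$, and this $z$ is then unique. Since the $F_i$ are
resultants, we have $F_i(z_i)\equiv0\bmod m$.

The function $\rho$ is multiplicative, and $\rho(p^k)=3+\chi(p)$ for odd $p$ and
$k\geq1$, by Lemma \ref{lem:Z}. Moreover $\rho(2^k)\ll1$. Indeed, $F_i$ has
distinct roots, so any zero of $F_i$ modulo $2^k$ lies within $2$-adic distance
$O(2^{-k})$ of one of them. It follows that $\rho(m)\ll\tau(m)^2$. Mertens'
theorem also gives, for $x\geq2$,
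\begin{equation}\label{eq:mertens}
\sum_{m\leq x}\frac{\rho(m)}{m}\leq\sum_{m\leq x}\frac{\rho(m)\psi(m)}{m^2}
\leq\prod_{p\leq x}\Big(1+\frac{3+\chi(p)}p+O\Big(\frac1{p^2}\Big)\Big)
\ll(\log x)^3 .
\end{equation}

For $z=([a,b],[s,t])\in Z(m)$ put
$$
d_1:=\gcd(m,a+b,s),\qquad d_2:=\gcd(m,a-b,t),\qquad d_3:=m/(d_1d_2).
$$
Thus $d_i$ is the largest divisor of $m$ modulo which $z$ agrees with $P_i$.
Since $d_1$ and $d_2$ are coprime, $d_3$ is an integer. We write
$\dd(z):=(d_1,d_2,d_3)$ and $\kappa(z):=\max\{d_1,d_2\}$. The next result says
that the lattices $\Lambda_{z_i}$ seldom have short vectors unless $\kappa(z)$ is
large.

\begin{lemma}\label{lem:short}
For $0<x\leq B$ and $y>0$ we have
$$
\sum_{m\leq x}\ \sum_{\substack{z\in Z(m)\\ \kappa(z)\leq y}}
\frac1{\lambda(z_i)}\lesssim\sqrt x+y .
$$
\end{lemma}

\begin{proof}
Let $\nn$ be a shortest non-zero vector of $\Lambda_{z_i}$, so that
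$|\nn|\leq\sqrt x$ and $m\mid F_i(\nn)$. A given $\nn$ with $F_i(\nn)\neq0$
arises from $\lesssim1$ choices of $(m,z)$. These terms therefore contribute
$\lesssim\sum_{0<|\nn|\leq\sqrt x}|\nn|^{-1}\ll\sqrt x$.

Suppose that $F_i(\nn)=0$. Then $\pm\nn/|\nn|$ is $(1,1)$ or $(1,-1)$ if $i=1$,
and $(1,0)$ or $(0,1)$ if $i=2$. Writing $z=([a,b],[s,t])$, we deduce that $m$
divides $|\nn|\ell$ for some $\ell\in\{a+b,a-b,s,t\}$. Let $d=\gcd(m,\ell)$ and
consider the equations $Q_1=Q_2=0$ modulo $d$.
\begin{itemize}
\item If $\ell=a+b$ then $a$ is a unit and $2s^2\equiv4st\equiv0$, so $d\mid4s$.
\item If $\ell=a-b$ then $a$ is a unit and $4t^2\equiv4st\equiv0$, so $d\mid4t$.
\item If $\ell=s$ then $t$ is a unit, so $d\mid2(a+b)$.
\item If $\ell=t$ then $s$ is a unit, so $d\mid a-b$.
\end{itemize}
In every case $d\leq4\kappa(z)$, whence $|\nn|\geq m/d\geq m/(4y)$. These terms
contribute $\ll y\sum_{m\leq x}\rho(m)/m\lesssim y$.
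\end{proof}

\section{Reducing the range of summation}

In this section we bound $N_{U,H}(B)$ from above and reduce to pairs with
$|\uu_1|,|\uu_2|<R$. By a \emph{box} we mean a set
$$
\B=\{\uu\in\RR^4: A_i\leq|\uu_i|<2A_i,\ F_i(\uu_i)\neq0\ \ (i=1,2)\},
$$
with $A_1,A_2\in\{1,2,4,\dots\}$. To it we attach the numbers
$$
A:=\min\{A_1,A_2\},\qquad M:=A_1^2A_2^2/B .
$$
By \eqref{eq:H}, $M$ is the typical size of $D(\uu)$ for a point of height $B$ in
the box. For $z\in Z(m)$ and real $e\geq1$, consider the region
$$
\R:=\{\uu\in\B: G(\uu)\leq mB/e\}.
$$
Let $N(\B,z,e)$ be the number of pairs in
$\R\cap(\Lambda_{z_1}\times\Lambda_{z_2})$, and let
$$
V(\B,z,e):=\frac{\vol(\R)}{\zeta(2)^2\psi(m)^2}
$$
be its expected value.

\begin{lemma}\label{lem:box}
We have $V(\B,z,e)\ll BM/(m+eM)^2$. If $m+eM\ll A^2$, then the same bound holds
for $N(\B,z,e)$.
\end{lemma}

\begin{proof}
On $\R$ we have $g\leq m/(eM)$ and $g\ll1$, so that $g\ll m/(m+eM)$. By
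\eqref{eq:g}, $\R$ is covered by two products $\C_1\times\C_2$, in which $\C_i$
is the intersection of $[-2A_i,2A_i]^2$ with a strip about a line through the
origin, and
$$
\frac{\vol(\C_i)}m\ll\frac{A_i^2}{m+eM}.
$$
This gives the first bound, and the second follows from Lemma \ref{lem:hb}.
\end{proof}

When one of $A_1,A_2$ is fixed, $M$ runs through a geometric progression. Hence
\begin{equation}\label{eq:geom}
\sum_{\B:\ A_i\text{ fixed}}\frac{BM}{(m+eM)^2}\ll\frac B{em}.
\end{equation}

Call $x\in U(\QQ)$ \emph{reduced} if $H_i(x)\leq H_i(\iota_ix)$ for $i=1,2$. By
\eqref{eq:fix}, every orbit of the group $\langle\iota_1,\iota_2\rangle$, which
has order $4$, contains a reduced point. By \eqref{eq:hyp}, reduced points
satisfy $H_i(x)^2\ll H(x)$.

\begin{lemma}\label{lem:upper}
Let $B\geq2$, and fix $i$ and $A_i$. There are $O(B(\log B)^3)$ reduced points
with $H(x)\leq B$ and $A_i\leq H_i(x)<2A_i$. In particular
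$N_{U,H}(B)\ll B(\log B)^4$.
\end{lemma}

\begin{proof}
Let $\uu\in\B$ represent such a point, and put $m=D(\uu)$. Then
$$
\max\{A_1,A_2\}^2\ll H(x)\ll\min\{B,\ A_1^2A_2^2/m\},
$$
whence $m+M\ll A^2\ll B$. The pair $\uu$ is counted by $N(\B,z,1)$ for some
$z\in Z(m)$. By Lemma \ref{lem:box}, \eqref{eq:geom} and \eqref{eq:mertens}, the
number of points is therefore $\ll B\sum_{m\ll B}\rho(m)/m\ll B(\log B)^3$. The
last assertion follows on summing over the $O(\log B)$ possible values of $A_i$.
\end{proof}

Let $S$ be the number of pairs $\uu$ with $|\uu_1|,|\uu_2|<R$ and
$G(\uu)\leq BD(\uu)$.

\begin{lemma}\label{lem:S}
We have $N_{U,H}(B)=S+O(B(\log B)^3\log K)$.
\end{lemma}

\begin{proof}
Let $N^*$ count the $x\in U(\QQ)$ with $H(x)\leq B$ and $H_1(x),H_2(x)<R$, so
that $S=4N^*+O(R^2)$. Let $n_i(x)\in\{0,1,2\}$ record how many of the two numbers
$H_i(x)$, $H_i(\iota_ix)$ are less than $R$. Summing over
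$\langle\iota_1,\iota_2\rangle$ and using \eqref{eq:fix}, we find that
$$
4N^*=\sum_{\substack{x\in U(\QQ)\\ H(x)\leq B}}n_1(x)n_2(x).
$$
It remains to count the points with some $n_i(x)\neq1$. If $n_i(x)=2$ then
$H(x)\ll R^2$ by \eqref{eq:hyp}, and Lemma \ref{lem:upper} allows
$O(R^2(\log B)^4)=O(B)$ such points. If $n_i(x)=0$ then a reduced point $x'$ in
the orbit of $x$ has $R\leq H_i(x')\ll\sqrt B$. This range is covered by
$O(\log K)$ dyadic intervals, and Lemma \ref{lem:upper} applies to each.
\end{proof}

\section{Lattice point counting}

From now on $\B$ runs over the $O((\log B)^2)$ boxes with $A_1,A_2<R$. They
satisfy
\begin{equation}\label{eq:room}
M\leq A^2R^2/B\leq A^2/K^6 .
\end{equation}
For any function $\Phi$ on $\NN$ one has
$\Phi(D)=\sum_{m\mid D}\sum_{e\mid m}\mu(e)\Phi(m/e)$. Applying this to the
condition $G(\uu)\leq BD(\uu)$, we obtain
$$
S=\sum_\B\sum_{m\geq1}\sum_{z\in Z(m)}\sum_{e\mid m}\mu(e)N(\B,z,e).
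$$
A pair counted by $N(\B,z,e)$ has $d_1\mid\gcd(a+b,s)$ and $d_2\mid\gcd(a-b,t)$,
and none of $a\pm b,s,t$ vanishes. Hence
\begin{equation}\label{eq:vanish}
N(\B,z,e)=0\quad\text{unless}\quad\kappa(z)<4A .
\end{equation}
We therefore compare $S$ with
$$
S^*:=\sum_\B\sum_{m\leq B}\sum_{\substack{z\in Z(m)\\ \kappa(z)\leq A}}
\sum_{e\mid m}\mu(e)V(\B,z,e).
$$
Put $e':=\min\{e,K\}$. For $m\leq B$ we have
$\sum_{e\mid m}\mu^2(e)/e'\leq\psi(m)/m+\tau(m)/K\ll\psi(m)/m$, and so
\eqref{eq:mertens} yields
\begin{equation}\label{eq:e}
\sum_{m\leq B}\frac{\rho(m)}m\sum_{e\mid m}\frac{\mu^2(e)}{e'}\ll(\log B)^3 .
\end{equation}

\begin{lemma}\label{lem:key}
We have $S=S^*+O(B(\log B)^3\log K)$.
\end{lemma}

\begin{proof}
We divide the terms of both sums into four ranges. Note that the number of boxes
is $\lesssim1$, as is the number of $(z,e)$ belonging to a given $m\leq B$.

\smallskip
(i) \emph{The range $m>KM$.} A pair counted here in $S$ has
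$G(\uu)/D(\uu)\ll BM/m<B/K$. By Lemma \ref{lem:upper} and our bound for special
pairs, the number of such pairs is $\lesssim B/K+R^2\ll B/K$. Each is counted at
most $\tau(D(\uu))^2\lesssim1$ times. In $S^*$, Lemma \ref{lem:box} shows that
each box contributes $\lesssim\sum_{m>KM}BM/m^2\ll B/K$. So this range
contributes $O(B)$ to both sums.

\smallskip
In the remaining ranges $m\leq KM\leq A^2\leq B$, by \eqref{eq:room}. Since $N$
and $V$ are non-increasing in $e$, we may apply Lemma \ref{lem:box} with $e'$ to
get
\begin{equation}\label{eq:triv}
N(\B,z,e)+V(\B,z,e)\ll\frac{BM}{(m+e'M)^2}.
\end{equation}

(ii) \emph{The range $m\leq M/K$.} Each term is $O(B/M)$ by \eqref{eq:triv}, and
so the total is $\lesssim B/K$.

\smallskip
(iii) \emph{The range $M/K<m\leq KM$ with $\kappa(z)>A/K^2$.} By
\eqref{eq:vanish}, only boxes with $\kappa(z)/4<A<K^2\kappa(z)$ contribute to
either sum. For given $z$ this leaves $O(\log K)$ values of $A$. By
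\eqref{eq:triv} and \eqref{eq:geom}, the sum over boxes is thus
$O(B(\log K)/(e'm))$. The total is $O(B(\log B)^3\log K)$, by \eqref{eq:e}.

\smallskip
(iv) \emph{The range $M/K<m\leq KM$ with $\kappa(z)\leq A/K^2$.} These terms
occur in both sums. The slices of $\R$ obtained by fixing $\uu_1$ or $\uu_2$ are
defined by $O(1)$ polynomial conditions of bounded degree, so that Lemma
\ref{lem:count} applies to them. We first count $\uu_1$, for each of the
$O(A_2^2/m)$ vectors $\uu_2$ allowed by Lemma~\ref{lem:hb}. The main term is
$1/(\zeta(2)\psi(m))$ times an integral over $|\uu_1|<2A_1$. We then take the
sum over $\uu_2$ inside this integral and apply Lemma \ref{lem:count} again.
Since $A_1^2A_2^2/m<KB$, the outcome is
$$
|N(\B,z,e)-V(\B,z,e)|
\lesssim\frac{A_2^2}m\cdot\frac{A_1}{\lambda(z_1)}
+\frac{A_1^2}m\cdot\frac{A_2}{\lambda(z_2)}
\leq\frac{KB}A\Big(\frac1{\lambda(z_1)}+\frac1{\lambda(z_2)}\Big).
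$$
By Lemma \ref{lem:short} and \eqref{eq:room}, the contribution of each box to
$S-S^*$ is
$$
\lesssim\frac{KB}A\Big(\sqrt{KM}+\frac A{K^2}\Big)\ll\frac BK .
$$
This range therefore contributes $O(B)$, and the lemma follows.
\end{proof}

\section{The main term}

It remains to evaluate $S^*$. For a place $v$ of $\QQ$, let $\nu_v$ be the
measure $\mathrm d\theta/\max\{1,|\theta|_v\}^2$ on $\PP^1(\QQ_v)$, where
$\theta$ is the standard affine coordinate. Put
\begin{equation}\label{eq:oinf}
\omega_\infty:=\int_{\PP^1(\RR)^2}g^{-1}\d\nu_\infty\d\nu_\infty .
\end{equation}
By \eqref{eq:g}, both $1/g$ and $|\log g|/g$ are integrable.

\begin{lemma}\label{lem:vol}
Let $R_0,Y>0$ and put $\ell(Y):=\log^+\min\{Y/R_0^4,R^4/Y\}$. Then
$$
\vol\{\uu\in\RR^4: R_0\leq|\uu_1|,|\uu_2|<R,\ G(\uu)\leq Y\}
=\omega_\infty Y\big(\ell(Y)+O(1)\big).
$$
\end{lemma}

\begin{proof}
Put $q_i=|\uu_i|^2$, so that $G=q_1q_2g$. The map $\uu_i\mapsto(q_i,[\uu_i])$
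takes Lebesgue measure to $\mathrm dq_i\d\nu_\infty$. For fixed $q=q_1q_2$, the
conditions $R_0^2\leq q_1,q_2<R^2$ confine $\log q_1$ to an interval of length
$\ell(q)$. Hence the area lying above a given point of $\PP^1(\RR)^2$ is
$$
\int_0^{Y/g}\ell(q)\d q=\frac Yg\big(\ell(Y)+O(1+|\log g|)\big),
$$
since $|\ell(q)-\ell(Y)|\leq|\log(q/Y)|$. Now integrate over $\PP^1(\RR)^2$.
\end{proof}

We perform the sum over $\B$ in $S^*$ first. This amounts to applying Lemma
\ref{lem:vol} with $Y=mB/e$, and with $R_0$ the least power of $2$ such that
$R_0\geq\kappa(z)$. Here
$$
\ell(Y)=\log^+\min\Big\{\frac{mB}{\kappa(z)^4},\frac Bm\Big\}+O(\log(eK)).
$$
Since $\log(eK)/e\ll(\log K)/e'$, the errors contribute $O(B(\log B)^3\log K)$ in
all, by \eqref{eq:e}. In the main term the sum over $e$ is
$\sum_{e\mid m}\mu(e)m/e=\varphi(m)$.

For $\ww\in\RR_{\geq0}^3$ write $w=w_1+w_2+w_3$ and
$$
W(\ww):=\max\big\{0,\ \min\{1-w,\ 1+w-4w_1,\ 1+w-4w_2\}\big\}.
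$$
For $\dd\in\NN^3$, with $m=d_1d_2d_3$, write
$$
\gamma(\dd):=\frac{m\varphi(m)}{\psi(m)^2}\,\#\{z\in Z(m):\dd(z)=\dd\}.
$$
As $W$ vanishes for $w\geq1$, the condition $m\leq B$ is redundant. We have
therefore shown that
\begin{equation}\label{eq:S*}
S^*=\frac{\omega_\infty}{\zeta(2)^2}\,\Sigma\,B\log B+O(B(\log B)^3\log K),
\qquad
\Sigma:=\sum_{\dd\in\NN^3}\frac{\gamma(\dd)}{d_1d_2d_3}
W\Big(\frac{\log\dd}{\log B}\Big),
\end{equation}
where $\log\dd=(\log d_1,\log d_2,\log d_3)$.

\begin{lemma}\label{lem:sigma}
We have $\Sigma=I\mathfrak S(\log B)^3+O((\log B)^2)$, where
$I:=\int_{\RR_{\geq0}^3}W(\ww)\d\ww$ and
$$
\mathfrak S:=L(1,\chi)\prod_p\Big(1-\frac1p\Big)^3\Big(1-\frac{\chi(p)}p\Big)\sigma_p,
\qquad
\sigma_p:=\sum_{k\geq0}\frac{\varphi(p^k)\rho(p^k)}{\psi(p^k)^2}.
$$
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\gamma$ is a multiplicative function of three
variables. It is uniformly bounded on triples of powers of a prime. Put
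$r=1*\chi$, and define $h$ by writing $\gamma$ as the Dirichlet convolution of
$h$ with $\dd\mapsto r(d_3)$. Then $h$ is also multiplicative and uniformly
bounded on such triples. Lemma~\ref{lem:Z} shows that $\gamma(p,1,1)$,
$\gamma(1,p,1)$ and $\gamma(1,1,p)$ are $1$, $1$ and $r(p)$, up to $O(1/p)$.
Hence $h(\nn)\ll1/p$ when $n_1n_2n_3=p$. Taking Euler products, we deduce that
\begin{equation}\label{eq:h}
\sum_{\nn\in\NN^3}\frac{|h(\nn)|}{(n_1n_2n_3)^{3/4}}\ll1,\qquad
L(1,\chi)\sum_{\nn\in\NN^3}\frac{h(\nn)}{n_1n_2n_3}=\mathfrak S .
\end{equation}

For $x\geq1$ we have $\sum_{d\leq x}1/d=\log x+O(1)$ and
$\sum_{d\leq x}r(d)/d=L(1,\chi)\log x+O(1)$. The function $W$ is Lipschitz and
supported in $[0,1]^3$. Partial summation in each variable in turn therefore
gives, uniformly in $\nn$,
\begin{align*}
\sum_{\dd\in\NN^3}\frac{r(d_3)}{d_1d_2d_3}&W\Big(\frac{\log\dd+\log\nn}{\log B}\Big)\\
&=L(1,\chi)(\log B)^3\int_{\RR_{\geq0}^3}W\Big(\ww+\frac{\log\nn}{\log B}\Big)\d\ww
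+O((\log B)^2)\\
&=L(1,\chi)I(\log B)^3+O\big((\log B)^2\log(2n_1n_2n_3)\big).
\end{align*}
Multiply by $h(\nn)/(n_1n_2n_3)$, sum over $\nn$, and apply \eqref{eq:h}.
\end{proof}

Lemmas \ref{lem:S}, \ref{lem:key} and \ref{lem:sigma}, combined with
\eqref{eq:S*}, now give
\begin{equation}\label{eq:goal}
N_{U,H}(B)=\frac{I\,\omega_\infty\mathfrak S}{\zeta(2)^2}B(\log B)^4
+O\Big(\frac{B(\log B)^4}{\log\log B}\Big).
\end{equation}
The leading constant is positive, since $W(\mathbf 0)=1$ and the product in
$\mathfrak S$ converges absolutely and has positive factors.

\section{Peyre's constant}\label{s:peyre}

The constant in \eqref{manin} is $c_{X,H}=\alpha(X)\beta(X)\tau_H(X)$, with
factors defined as follows (see \cite{p} and \cite{bt}). Write
$\overline X=X\times_\QQ\overline\QQ$.
\begin{itemize}
\item $\alpha(X)$ is the volume of the slice $\langle-K_X,y\rangle=1$ of the dual
of the effective cone. The measure is
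$\mathrm dy/\mathrm d\langle-K_X,y\rangle$, where $\mathrm dy$ gives covolume $1$
to the lattice dual to $\Pic X$.
\item $\beta(X)$ is the order of $H^1(\QQ,\Pic\overline X)$.
\item If $\omega_{H,v}$ is the Tamagawa volume of $X(\QQ_v)$, then
$$
\tau_H(X)=\lim_{s\to1}\big((s-1)^{\rank(\Pic X)}L(s,\Pic\overline X)\big)\,
\omega_{H,\infty}\prod_p\frac{\omega_{H,p}}{L_p(1,\Pic\overline X)}.
$$
Here we have used that $X$ is rational, so that weak approximation holds.
\end{itemize}

By Lemma \ref{lem:blow}, the classes $C_1,C_2,E_1,\dots,E_4$ form a basis of
$\Pic\overline X$, on which the Galois group acts by exchanging $E_3$ and $E_4$.
Hence $\beta(X)=1$ and $L(s,\Pic\overline X)=\zeta(s)^5L(s,\chi)$, and $\Pic X$
has basis $C_1,C_2,E_1,E_2,E_3+E_4$. We shall show that $\alpha(X)=I$ and
$\tau_H(X)=\omega_\infty\mathfrak S/\zeta(2)^2$.

\subsection{Calculation of $\alpha(X)$}

Let $t_1,t_2,w_1,w_2,w_3$ be the values of $y$ on our basis of $\Pic X$, and
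write $w=w_1+w_2+w_3$ as before. Since $-K_X=2C_1+2C_2-\sum_jE_j$, the slice is
$2t_1+2t_2-w=1$, with measure $\frac12\d t_1\d\ww$. The effective cone of
$\overline X$ is generated by the lines, so that of $X$ is generated by their
sums over Galois orbits. Its dual is thus given by
\begin{gather}
w_1,w_2,w_3\geq0,\qquad t_1,t_2\geq\max\{w_1,w_2\},\label{eq:cone1}\\
2t_1,2t_2\geq w_3,\qquad t_1+t_2\geq w-\min\{w_1,w_2,w_3/2\}.\label{eq:cone2}
\end{gather}
By \eqref{eq:fix} and \eqref{eq:hyp}, $\iota_i$ induces a measure-preserving
symmetry of the slice which replaces $t_i$ by $1-t_i$ and fixes $t_{3-i}$. So
$\alpha(X)$ is four times the volume of the part with $t_1,t_2\leq1/2$. There we
have $w\leq2\min\{t_1,t_2\}$, which makes \eqref{eq:cone2} redundant. For given
$\ww\in\RR_{\geq0}^3$, the remaining conditions
$$
\max\{w_1,w_2\}\leq t_1,t_2\leq1/2,\qquad t_1+t_2=(1+w)/2
$$
confine $t_1$ to an interval of length $W(\ww)/2$. Hence
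$\alpha(X)=4\cdot\frac12\cdot\frac12\,I=I$.

\subsection{Calculation of $\tau_H(X)$}

In local coordinates $\theta_1,\theta_2$, the Tamagawa measure on $X(\QQ_v)$ is
$\|\partial_{\theta_1}\wedge\partial_{\theta_2}\|_v\d\theta_1\d\theta_2$, where
$\|\cdot\|_v$ is the metric on $\omega_X^{-1}\cong\mathcal O_X(1)$ that defines
$H$. The choice of this isomorphism does not affect $\tau_H(X)$, by the product
formula. As in the derivation of \eqref{eq:H}, a linear form $\ell$ has norm
$|\ell(\mathbf x)|_v/\max_{j\leq3}|x_j|_v$ at every place.

Take $\uu=(\theta_1,1,\theta_2,1)$. The sections of $\omega_X^{-1}$ are
$\Phi(\uu)\,\partial_{\theta_1}\wedge\partial_{\theta_2}$, where $\Phi$ is a form
of bidegree $(2,2)$ vanishing at $P_1,\dots,P_4$. By Lemma \ref{lem:blow} we may
choose the isomorphism so that $x_0,\dots,x_4$ correspond to the components of
$\mathbf G$. It follows that
$$
\omega_{H,v}
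=\int_{\QQ_v^2}\frac{\mathrm d\theta_1\d\theta_2}{|\uu_1|_v\max\{|Q_1|_v,|Q_2|_v\}}
=\int_{\PP^1(\QQ_v)^2}\frac{|\uu_1|_v|\uu_2|_v^2}{\max\{|Q_1|_v,|Q_2|_v\}}
\d\nu_v\d\nu_v .
$$
For $v=\infty$ this is \eqref{eq:oinf}. For $v=p$, scale so that
$|\uu_1|_p=|\uu_2|_p=1$. The integrand is then the largest power of $p$ dividing
$Q_1$ and $Q_2$. This is the sum of $\varphi(p^k)$ over those $k\geq0$ for which
$\uu$ reduces to a point of $Z(p^k)$. Each residue class modulo $p^k$ in
$\PP^1(\QQ_p)$ has measure $(1+1/p)/\psi(p^k)$, and so
$$
\omega_{H,p}=\Big(1+\frac1p\Big)^2\sigma_p .
$$
We conclude that
$$
\tau_H(X)=L(1,\chi)\,\omega_\infty\prod_p\Big(1-\frac1p\Big)^5
\Big(1-\frac{\chi(p)}p\Big)\Big(1+\frac1p\Big)^2\sigma_p
=\frac{\omega_\infty\mathfrak S}{\zeta(2)^2}.
$$
The leading constant in \eqref{eq:goal} is therefore $c_{X,H}$, and the theorem
is proved.

\end{document}
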